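# Role of the Impurity Phase Shift in Vortex Friction and Transverse Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the friction $\eta$ and the transverse force coefficient $B$ of a vortex in an $s$-wave superconductor at zero temperature, for point impurities of any phase shift $\delta$ and without a relaxation time approximation. To leading order in $\Delta/E_F$ both reduce to Fermi level integrals valid at any mean free path. Between the Born and unitary limits the core states undergo skew scattering, and the Hall angle $B/\eta$ remains finite as $\Delta/E_F\to0$. For a layered superconductor in the weak impurity limit we obtain $\eta$ for any $\delta$, and the full crossover of $\eta$ and $B$ for small $\delta$. In the dirty limit the Hall angle is of order $\Delta\tau\sin2\delta$, and we prove that its coefficient is positive for a wide class of core profiles. Repulsive impurities give a force opposite to the Magnus force.

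PACS numbers: 74.25.Wx; 74.25.F-; 74.62.En

The force on a moving vortex determines the flux flow resistivity and the Hall angle of a type II superconductor. Bardeen and Stephen estimated its dissipative part by treating the core as a normal metal [1]. Ao and Zhu started from the force-force correlation function [2]. Perturbation theory gave them a friction proportional to the normal resistivity, and a random matrix ansatz gave saturation at order $n_e\Delta/E_F$, where $n_e$ is the electron density. Kinetic equations with Born scattering have been solved in the clean [3,4] and dirty [5] limits. For impurities of finite strength, the furthest result known to us is the friction of a clean layered superconductor, found by Skvortsov, Ivanov and Blatter [6] from the transfer matrix of Koulakov and Larkin [7].

Two answers have been given for the transverse force. The Berry phase argument gives the Magnus value whatever the impurities [2,8]. Kinetic theory gives a Hall angle of order $\omega_0\tau$ [4], with $\omega_0\sim\Delta^2/E_F$ the core level spacing, together with band structure terms of order $\Delta/E_F$ [9]. These vanish when $\Delta/E_F\to0$ at fixed $\Delta\tau$, and the standard quasiclassical equations are therefore held to contain no flux flow Hall effect [10]. Yet scattering beyond the Born approximation breaks particle-hole symmetry within those equations. This is known to cause large thermoelectric effects in unconventional superconductors [11] and an anomalous Hall effect in chiral ones [12]. We know of no calculation of its effect on the force on a vortex.

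In this paper we evaluate the force-force correlation function to all orders in the impurity strength. The general results are Eqs. (11) and (12). They are worked out for the weak impurity limit in Eqs. (18), (20) and (21), and for the dirty limit in Eqs. (25) and (26).

We take a straight vortex with order parameter $-i|\Delta(r)|e^{-i\varphi}$, moving rigidly with a small velocity ${\bf v}_v$. As in Ref. [2], the vector potential is omitted. With $\hbar=1$, the force per unit length, or per layer, is

$$
{\bf F}=B\,{\bf v}_v\times{\bf e}_z-\eta\,{\bf v}_v . \tag{1}
$$

For this circulation the Magnus value is $B=\pi n_e$. The impurities are identical point potentials of strength $V_0$ and concentration $n_i$. If $N_0$ is the normal density of states per spin, then $\tan\delta=-\pi N_0V_0$ and $1/\tau=2n_i\sin^2\delta/\pi N_0$. We write $c=\cot\delta$, $\Delta$ for the bulk gap, and $\xi$ for the core size.

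Let $\Phi_{ij}(\omega_1,\omega_2)$ be the impurity average of ${\rm Tr}[\partial_i{\cal H}\,G(i\omega_1)\,\partial_j{\cal H}\,G(i\omega_2)]$. Here ${\cal H}$ is the Bogoliubov-de Gennes Hamiltonian, $G$ is its resolvent, and the derivatives act on the order parameter. By the Kubo formula, the force coefficients are given by the slope of $\int(d\omega/2\pi)\,\Phi_{ij}(\omega+\Omega/2,\omega-\Omega/2)$ at $\Omega=0^+$:

$$
\eta\delta_{ij}-B\epsilon_{ij}=\frac{\Phi^{+-}_{ij}}{2\pi}-\frac{\Phi^{++}_{ij}+\Phi^{--}_{ij}}{4\pi}+\int_{\omega\ne0}\frac{d\omega}{2\pi}\,\Phi'_{ij}(\omega). \tag{2}
$$

The superscripts denote frequencies $0^\pm$, and $\Phi'=\partial\Phi/\partial\Omega$. The last term is the Fermi sea term [13], which is antisymmetric in $i,j$.

We let $\Delta/E_F\to0$ first, at fixed $\delta$ and $\Delta\tau$. Crossed impurity diagrams and the discreteness of the levels then drop out, and the quasiclassical theory with a self-consistent $t$ matrix applies [14]. For a vector ${\bf a}$ we write $\hat a={\bf a}\cdot\boldsymbol\sigma$, with Pauli matrices in particle-hole space. Brackets $\langle\cdots\rangle$ denote the average over the Fermi velocity ${\bf v}$. The local Green function is $G\sigma_3=-i\pi N_0\hat N$, where

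$$
{\bf N}=\langle{\bf g}\rangle,\qquad {\bf v}\cdot\nabla\hat g+[\check h,\hat g]=0,\qquad {\bf g}\cdot{\bf g}=1, \tag{3}
$$

$$
\check h=\omega\sigma_3+\hat\Delta+\frac{n_i}{\pi N_0}\check t\equiv h_0+\hat h,\qquad \check t=(\hat N+ic)^{-1}. \tag{4}
$$

Here $\boldsymbol\Delta=|\Delta|{\bf e}_r$. With $M=c^2+N^2$ and $\gamma=n_i/\pi N_0M$ we have ${\bf h}=\omega{\bf e}_z+\boldsymbol\Delta+\gamma{\bf N}$ and $h_0=-ic\gamma$. In ${\bf g}={\bf g}'+i{\bf g}''$ the real part is even in ${\bf v}$ and the imaginary part is odd, so ${\bf N}$ is real. We put ${\bf n}={\bf N}/N$.

The impurity ladder is summed by linearizing Eq. (3) between the frequencies $\omega_1$ and $\omega_2$:

$$
\begin{gathered}
{\bf v}\cdot\nabla\check y+\check h_1\check y-\check y\check h_2=\hat g_1\check a-\check a\hat g_2,\qquad \hat g_1\check y+\check y\hat g_2=0,\\
\check a_j=\partial_j\hat\Delta-\frac{n_i}{\pi N_0}\check t_1\langle\check y_j\rangle\check t_2,\qquad
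\Phi_{ij}=-\pi N_0\int d^2r\,{\rm tr}\big(\partial_i\hat\Delta\,\langle\check y_j\rangle\big).
\end{gathered} \tag{5}
$$

On a trajectory with in-plane coordinate $\zeta$ and in-plane speed $v_\perp$, the bounded solution is

$$
\check y(\zeta)=-2v_\perp({\cal G}_1\check a\,{\cal G}_2)(\zeta,\zeta),\qquad {\cal G}=(v_\perp\partial_\zeta+\check h)^{-1}. \tag{6}
$$

For equal frequencies the solution is a translation: $\check y_j=\partial_j\hat g$ and $\check a_j=\partial_j\check h$.

We begin with the transverse force, and with the term $\Phi^{+-}$. Reversing the frequency sends $\hat g$ to $-\sigma_3\hat g^\dagger\sigma_3$, and likewise $\check h$ and $\check t$. Substituting $\check y=i(x_0+\hat x)\sigma_3$ and $\check a=i\hat s\sigma_3$ turns Eq. (5) into real equations, with all coefficients taken at $\omega=0^+$:

$$
\begin{gathered}
{\bf v}\cdot\nabla x_0+2{\bf h}\cdot{\bf x}=2{\bf g}'\cdot{\bf s},\qquad
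({\bf v}\cdot\nabla){\bf x}+2x_0{\bf h}=-2{\bf g}''\times{\bf s},\\
x_0\,{\bf g}''+{\bf g}'\times{\bf x}=0 .
\end{gathered} \tag{7}
$$

Thus $x_0$ is odd in ${\bf v}$ and ${\bf x}$ is even. With ${\bf X}=\langle{\bf x}\rangle$ and ${\bf f}_j=\partial_j\boldsymbol\Delta\times{\bf e}_z$, the system is closed by

$$
{\bf s}_j={\bf f}_j+\gamma R{\bf X}_j,\qquad
R{\bf X}=\frac{(c^2-N^2){\bf X}+2({\bf N}\cdot{\bf X}){\bf N}-2c\,{\bf N}\times{\bf X}}{M}. \tag{8}
$$

A collision rotates ${\bf X}$ about ${\bf N}$. The antisymmetric part of the rotation $R$ is the skew scattering.

We now have $\Phi^{+-}_{ij}=-2\pi N_0\int d^2r\,{\bf f}_i\cdot{\bf X}_j$. By Eq. (6), $x_0+\hat x=2v_\perp{\cal G}\hat s{\cal G}^\dagger$. The imaginary scalar $h_0$ cancels from this product, and ${\cal G}^\dagger$ is then the propagator of the reversed trajectory. Hence $\int{\bf s}_i\cdot{\bf X}_j$ is symmetric in $i,j$. Eliminating ${\bf f}$ by Eq. (8), the contribution to $B$ is

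$$
\frac{N_0}{2}\int d^2r\,({\bf f}_x\cdot{\bf X}_y-{\bf f}_y\cdot{\bf X}_x)=\frac{2n_i}{\pi}\int d^2r\,\frac{c\,{\bf N}\cdot({\bf X}_x\times{\bf X}_y)}{M^2}. \tag{9}
$$

The Fermi sea term is of the same order, but it can be integrated. Define

$$
P_k(N)=\int_1^N\frac{c\,y^k\,dy}{(c^2+y^2)^2},\qquad
\rho_{xy}={\bf n}\cdot(\partial_x{\bf n}\times\partial_y{\bf n}),\qquad
F_{xy}=\langle{\bf g}\cdot(\partial_x{\bf g}\times\partial_y{\bf g})\rangle,
$$

and similarly for the pairs $(y,\omega)$ and $(\omega,x)$. Write Eq. (5) as $\langle\check y\rangle=\Pi\check a$ and $\check a=\partial_j\hat\Delta+U\langle\check y\rangle$. At $\Omega=0$ both $\Pi$ and $U$ are symmetric in the product $(\check a,\check b)=\int d^2r\,{\rm tr}\,\check a\check b$. Therefore

$$
\Phi'_{xy}=-\pi N_0\big[(\partial_x\check h,\Pi'\partial_y\check h)+(\partial_x\hat N,U'\partial_y\hat N)\big]. \tag{10}
$$

The second product in Eq. (10) equals $(n_i/2\pi N_0)\int{\rm tr}\,A_x[A_\omega,A_y]$, where $A=(\partial\hat N)\check t$. The vector part of $A$ is $-i(c\,\partial{\bf N}+{\bf N}\times\partial{\bf N})/M$, and the map ${\bf a}\mapsto c{\bf a}+{\bf N}\times{\bf a}$ has determinant $cM$. The trace is thus

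$$
4c\,\partial_x{\bf N}\cdot(\partial_y{\bf N}\times\partial_\omega{\bf N})/M^2=4(\rho_{y\omega}\,\partial_xP_2+{\rm cyclic}).
$$

The first product is, by Eq. (6), a sum over trajectories of loops ${\rm Tr}\,\partial_x\check h\,{\cal G}\,[\partial_\omega\check h\,{\cal G},\partial_y\check h\,{\cal G}]$. Each loop is totally antisymmetric in its three vertices, and $h_0$ cancels from its propagators. Transposition followed by conjugation with $\sigma_2$ reverses the loop, and changes the sign of each ${\cal G}$ and of each traceless vertex. The part with three traceless vertices therefore vanishes.

A scalar vertex $\partial_xh_0$ selects the scalar part of $\check y_y$. The normalization condition in Eq. (5) fixes this part as $(i\Omega/2)\,{\bf g}\cdot(\partial_y{\bf g}\times\partial_\omega{\bf g})$. Since a change of $h_0$ does not change ${\bf g}$, loops with more than one scalar vertex vanish. The first product is thus $i\int(F_{y\omega}\partial_xh_0+{\rm cyclic})$, in which $i\,\partial h_0=-(2n_i/\pi N_0)\,\partial P_1$.

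Because ${\bf n}$ and ${\bf g}$ are unit vectors, $\partial_x\rho_{y\omega}+{\rm cyclic}=0$, and the same holds for $F$. Far from the core $N\to1$, so that $P_k\to0$. Consequently

$$
\Phi'_{xy}=-2n_i\,\partial_\omega\int d^2r\,(P_2\rho_{xy}-P_1F_{xy}).
$$

The direction ${\bf n}$ is smooth for $\omega>0$, because $N_z>0$ there. Also $N\to1$ as $\omega\to\infty$, and the two signs of $\omega$ contribute equally. Adding Eq. (9), we obtain

$$
B=\frac{2n_i}{\pi}\int d^2r\left[\frac{c\,{\bf N}\cdot({\bf X}_x\times{\bf X}_y)}{(c^2+N^2)^2}+P_1F_{xy}-P_2\,\rho_{xy}\right]_{\omega=0^+}. \tag{11}
$$

The friction is the symmetric part of Eq. (2):

$$
\eta=\frac{N_0}{2}\sum_j\int d^2r\,\big(\partial_j\boldsymbol\Delta\cdot\partial_j{\bf N}-{\bf f}_j\cdot{\bf X}_j\big)_{\omega=0^+}. \tag{12}
$$

Equations (11) and (12) hold for any $\delta$, $\Delta\tau$ and core profile, and for a spherical or a cylindrical Fermi surface. Reversing $\delta$ transposes $R$ and reverses $P_k$, so $\eta$ is even in $\delta$ and $B$ is odd. At this order $B$ vanishes in the Born and unitary limits. It also vanishes for the random sign of $V_0$ assumed in Ref. [2].

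We next evaluate these formulas in the weak impurity limit, $\Delta\tau\gg1$. We take a layered superconductor, with a cylindrical Fermi surface and $n_e=k_F^2/2\pi$ per layer, and a profile that rises linearly on the scale $\xi$.

A trajectory is ${\bf r}=\zeta{\bf k}+b{\bf m}$, with ${\bf k}={\bf v}/v_F$ and ${\bf m}={\bf e}_z\times{\bf k}$. Let $K(r)=\int_0^r|\Delta|\,dr/v_F$ and $\Delta_*=v_F/\int_{-\infty}^{\infty}e^{-2K(|\zeta|)}d\zeta$. Without impurities, ${\cal G}^{-1}$ at $b=0$ has the right zero mode $e^{-K}|+\rangle$ and the left zero mode $e^{-K}\langle+|\sigma_3$, where $\hat k|+\rangle=|+\rangle$. These are the core states [15]. Their pole dominates ${\cal G}$:

$$
{\cal G}=\frac{\Delta_*}{v_F}\,\frac{e^{-K(|\zeta|)-K(|\zeta'|)}\,|+\rangle\langle+|\sigma_3}{\Gamma-iE},\qquad
{\bf g}=\Delta_*e^{-2K}\,\frac{{\bf e}_z-i{\bf m}}{\Gamma-iE}, \tag{13}
$$

$$
\Gamma(b)-iE(b)=\frac{\Delta_*}{v_F}\int d\zeta\,e^{-2K}(h_z-i\,{\bf h}\cdot{\bf m}). \tag{14}
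$$

The order parameter contributes $\omega_0k_Fb$ to $E$, which defines $\omega_0$. The spectral weight $g'_z$ is concentrated at $|b|\sim r_0=\Gamma/\omega_0k_F\ll\xi$.

Inserting the pole in Eq. (6) gives ${\bf x}_j=-g'_z\chi_j{\bf k}$. The distribution $\chi_j({\bf k},b)$ obeys

$$
\Gamma\chi_j=\omega_0k_Fm_j-\frac{\Delta_*}{v_F}\int d\zeta\,e^{-2K}\gamma\;{\bf k}\cdot R\langle g'_z\chi_j{\bf k}\rangle . \tag{15}
$$

Let $Z=(\omega_0k_F/\pi)\int db\,\Gamma/(\Gamma^2+E^2)$, and let $\chi$ be the mean of $\sum_jm_j\chi_j$ with this weight. Equation (12) becomes $\eta=k_FZ\chi/4$, the terms without a pole being of order $N_0\Delta$ only. We multiply Eq. (15) by $m_j\Gamma/(\Gamma^2+E^2)$, sum over trajectories, and use Eq. (14) on the left side. This gives

$$
\sum_j\int d^2r\,\gamma\Big[N_z\langle g'_zm_j\chi_j\rangle+\langle g'_zm_j{\bf k}\rangle\cdot R\langle g'_z\chi_j{\bf k}\rangle\Big]=\pi v_FZ . \tag{16}
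$$

In both cases below, $\chi_j=\chi m_j$ with constant $\chi$. Let $q$ be the local mean of $b^2/r^2$ with weight $g'_z$, and let $p=1-q$. Then

$$
\begin{gathered}
{\bf X}_j=-\chi N_z\big[p\,({\bf e}_\varphi)_j\,{\bf e}_r-q\,({\bf e}_r)_j\,{\bf e}_\varphi\big],\\
\frac1\eta=\frac{2}{\pi E_FZ^2}\int d^2r\,\gamma N_z^2\,(1+p^2R_{rr}+q^2R_{\varphi\varphi}).
\end{gathered} \tag{17}
$$

First let $\Delta\tau\to\infty$ at fixed $\delta$. The weight contracts to $b=0$, where Eq. (15) couples only ${\bf k}$ and $-{\bf k}$ and is solved by $\chi m_j$. Also $Z=p=1$ and $1+R_{rr}=2(c^2+N_r^2)/M$. Hence

$$
\eta=\frac{\pi^2n_e}{2n_i\int d^2r\,T(r)},\qquad
T=\frac{4N_z^2\,(c^2+N_r^2)}{(c^2+N_r^2+N_z^2)^2}. \tag{18}
$$

Here ${\bf N}$ is that of the impurity-free vortex. Its component $N_z$ is $\Delta_*e^{-2K}/\omega_0k_Fr$, while $N_r$ equals $N_z$ for $r\ll\xi$ and tends to 1 outside the core. The quantity $T\le1$ is the probability that an impurity at distance $r$ reverses a core quasiparticle.

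If $N_r$ is dropped, Eq. (18) reproduces the friction of Ref. [6], including its prefactor. However, $N_r$ describes virtual transitions and is not small. It makes $T$ tend to 1 near the axis instead of 0, and it keeps $\eta$ finite for unitary scatterers.

Now let $|\delta|\ll1$ and $\Delta\tau\gg1$, with their product arbitrary. The integrals for $\Gamma$ in Eq. (14) and for the last term of Eq. (15) are logarithmic over $r_1<|\zeta|<\xi$, where $r_1=\max(r_0,|\delta|\xi)$. Varying $b$ on the scale $r_1$ changes the large logarithm $L\simeq\ln(\xi/r_1)$ by order one. The impurity term in $E$ has no such logarithm. Thus $\Gamma$, $E/b$ and $\chi$ are constant up to relative corrections of order $1/L$.

In the logarithmic range $R\simeq1$ and $p\simeq1$. Equation (15) then reads $\Gamma\chi=\omega_0k_F-\Gamma\chi$, so $\chi=1/2r_0$. Introduce

$$
\nu=\sqrt{1+r^2/r_0^2},\qquad \kappa=\frac{\Delta_*\tan\delta}{\Gamma},\qquad \Lambda=\nu^2+\nu+2\kappa^2 .
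$$

For $r\ll\xi$ the angular averages of Eq. (13) are

$$
N_z=\frac{c\kappa}{\nu},\qquad N_r=N_z\sqrt{\frac{\nu-1}{\nu+1}},\qquad q=\frac1{1+\nu},\qquad M=\frac{c^2\Lambda}{\nu^2+\nu}. \tag{19}
$$

The last factor in Eq. (17) becomes $2[c^2(1-pq)+p^2N_z^2]/M$, and we find

$$
\eta=\frac{\pi n_e\omega_0}{4\Gamma},\qquad
\Gamma=\frac{\Delta_*^2L}{2E_F\omega_0\tau},\qquad
L=\int_1^\infty\frac{\nu\,(\nu^2+\nu+1+\kappa^2)}{\Lambda^2}\,e^{-4K(r_0\nu)}\,d\nu . \tag{20}
$$

This includes the constant under the logarithm. Indeed, in the logarithmic range Eq. (16) contains $\chi_j$ only through its mean $\chi$, and $N_z\propto Z$, so that $Z$ cancels from $\eta$. The corrections of order $1/L$ therefore affect only the nonlogarithmic part, and the relative error of Eq. (20) is of order $1/L^2$. For $|\kappa|\gg1$ we recover Eq. (18).

For the transverse force, Eq. (17) gives ${\bf N}\cdot({\bf X}_x\times{\bf X}_y)=\chi^2N_z^3pq$. The first term of Eq. (11) is then $n_i\kappa^3\int_1^\infty\nu\,d\nu/\Lambda^2$.

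In the last term, $\rho_{xy}\,d^2r=2\pi\,d(1-n_z)$ with $n_z=\sqrt{(\nu+1)/2\nu}$. Integration by parts turns it into $4n_i\int(1-n_z)\,dP_2$, where

$$
dP_2=-\frac{\sqrt2\,\kappa^3(2\nu+1)}{\Lambda^2\sqrt{\nu^2+\nu}}\,d\nu .
$$

The middle term is negligible. We have $|P_1/P_2|\sim1/\min(N,|c|)\ll1$, while Eq. (3) gives $F_{xy}=-(2i/v_F)\langle{\bf h}\cdot\partial_b{\bf g}\rangle$, whose integral over the core is at most of order one. Using $n_i=2\eta/\kappa^2L$, we obtain to relative accuracy $1/L$

$$
B=n_i\kappa^3I(\kappa),\qquad \frac B\eta=\frac{2\kappa I(\kappa)}{L},\qquad
I=\int_1^\infty\frac{d\nu}{\Lambda^2}\left[\nu+\frac4\nu+8-\frac{4\sqrt2\,(2\nu+1)}{\sqrt{\nu^2+\nu}}\right]. \tag{21}
$$

The bracket is positive, because $\nu+4/\nu\ge4$ and the subtracted term is less than 12 for $\nu>1$. Hence $B$ is nonzero and has the sign of $\delta$ throughout the crossover. The limits $I(0)=13/6-3\ln2$ and $I\to1/4\kappa^2$ give

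$$
\frac B\eta=\Big(\frac{13}{3}-6\ln2\Big)\frac\kappa L\quad(|\kappa|\ll1),\qquad
\frac B\eta=-\frac{n_iV_0\Delta_*}{2E_F\omega_0}\quad(|\kappa|\gg1). \tag{22}
$$

The Hall angle is largest at $|\kappa|\sim1$. There it is small only as $1/\ln(1/|\delta|)$, however weak the individual impurities are.

We now turn to the dirty limit, $\Delta\tau\ll1$, for either Fermi surface and any $\delta$. Let $D=\tau\langle v_x^2\rangle$ be the diffusion constant, and let ${\cal E}=(\nabla{\bf n})^2$. Since ${\bf h}\simeq{\bf n}/2\tau$, Eq. (3) gives ${\bf g}''=-\tau\,{\bf n}\times({\bf v}\cdot\nabla){\bf n}$. The condition ${\bf g}\cdot{\bf g}=1$ then gives $N=1+D\tau{\cal E}/2$.

To leading order ${\bf x}=\beta{\bf n}$. The second of Eqs. (7), projected on ${\bf n}$, gives $x_0=-\tau{\bf v}\cdot\nabla\beta$. The average of the third then fixes the part of ${\bf X}$ perpendicular to ${\bf n}$:

$$
{\bf X}_j=\beta_j{\bf n}-D\tau(\nabla\beta_j\cdot\nabla){\bf n}. \tag{23}
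$$

Put ${\bf n}=S{\bf e}_r+C{\bf e}_z$ with $S=\sin\theta$ and $C=\cos\theta$. Put also $\beta_j=\psi(r)({\bf e}_\varphi)_j$ and $\alpha=2|\Delta|/D$. We average Eq. (3) and the first of Eqs. (7), using ${\bf N}\cdot R{\bf X}={\bf N}\cdot{\bf X}$:

$$
\theta''+\frac{\theta'}r-\frac{SC}{r^2}+\alpha C=0,\qquad
{\cal L}\psi\equiv\psi''+\frac{\psi'}r-\frac\psi{r^2}-\alpha S\psi=-\frac{\alpha S}r . \tag{24}
$$

Primes on scalar functions now denote $d/dr$. The angle $\theta$ lies between $\theta(0)=0$ and $\theta(\infty)=\pi/2$, and $\psi$ vanishes at both ends. Equation (12) becomes

$$
\eta=\pi N_0\Big[D\psi'(0)+\int_0^\infty r\,|\Delta|'S'\,dr\Big]. \tag{25}
$$

Equations (24) and (25) are those of the known diffusive theory [5]. They give saturation at order $n_e\Delta/E_F$, independently of $\delta$.

The transverse force appears at the next order in $\Delta\tau$. Let $u=\theta'$, $w=S/r$ and $\lambda=w-u$. Then $\rho\equiv\rho_{xy}=uw$ and ${\cal E}=\lambda^2+2\rho$. Equation (23) gives

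$$
{\bf N}\cdot({\bf X}_x\times{\bf X}_y)=(D\tau)^2\rho\,\psi\psi'/r .
$$

Under a variation of ${\bf g}$, the quantity ${\bf g}\cdot(\partial_x{\bf g}\times\partial_y{\bf g})$ changes by the curl of ${\bf g}\cdot(\delta{\bf g}\times\nabla{\bf g})$. We apply this to second order in ${\bf g}-{\bf n}$. The linear terms average to zero, and $F_{xy}-\rho$ is the curl of

$$
-\tfrac12\langle{\bf n}\cdot({\bf g}''\times\nabla{\bf g}'')\rangle
=-\frac{D\tau}2\sum_k{\bf n}\cdot(\partial_k{\bf n}\times\nabla\partial_k{\bf n})
=-\frac{D\tau}{2r}\,(C{\cal E}-2\rho)\,{\bf e}_\varphi .
$$

Finally, $P_1\simeq c\sin^4\!\delta\,(N-1)$ and $P_2-P_1\simeq c\sin^4\!\delta\,(N-1)^2/2$. Collecting these in Eq. (11),

$$
B=\pi N_0D^2\tau\sin2\delta\int_0^\infty dr\Big[\rho\psi\psi'+\tfrac14{\cal E}'(C{\cal E}-2\rho)-\tfrac18r\rho\,{\cal E}^2\Big].
$$

Now $C{\cal E}-2\rho=\lambda^2-(1-C){\cal E}$ and $r\rho=(1-C)'$. The last two terms therefore equal $\lambda^2\rho'/2+[\lambda^4-(1-C){\cal E}^2]'/8$. The total derivative drops out, and

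$$
B=\frac\pi2\,N_0D^2\tau\sin2\delta\int_0^\infty(-\rho')\,(\psi^2-\lambda^2)\,dr . \tag{26}
$$

The integral scales as $\xi^{-4}\sim(\Delta/D)^2$, so $B/\eta\sim\Delta\tau\sin2\delta$.

As an explicit case, take the normal core of Ref. [1], with radius $a\gg(D/\Delta)^{1/2}$. Inside the core $\tan(\theta/2)=r/a$, $\psi=r/a^2$, $\lambda=0$ and $\rho=4a^2/(a^2+r^2)^2$. This region contributes $1/a^4$ to the integral. In the thin wall $w=\psi=1/a$, while $u$ falls from $1/a$ to zero, which contributes $2/3a^4$. Thus $B=5\pi N_0D^2\tau\sin2\delta/6a^4$.

We now prove that the integral in Eq. (26) is also positive for smooth cores. Let $\mu=r|\Delta|'/|\Delta|$. We assume that $0\le\mu\le1$ everywhere, and that $\mu\ge1/4$ wherever $\alpha r^2<1/4$. The common model profile $\Delta\,r/\sqrt{r^2+a^2}$ satisfies this for all $a^2\ge D/20\Delta$. It suffices to show that $\rho'<0$ and $\psi>\lambda>0$.

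The first of Eqs. (24) gives

$$
(ru)'=\frac{C(S-\alpha r^2)}r,\qquad
\lambda'=\alpha C-\frac{(1+C)\lambda}r,\qquad
(u+w)'=-\alpha C-\frac{(1-C)(u+w)}r . \tag{27}
$$

At a first zero of $u$ we would have $S\le\alpha r^2$. Beyond it $S$ would keep falling while $\alpha r^2$ grows, and $\theta$ could not reach $\pi/2$. Hence $u>0$.

The second relation, with $\lambda(0)=0$, gives $\lambda>0$, $(r\lambda)'\le\alpha r$ and $(r^2\lambda)'\ge\alpha Cr^2$. Since $\alpha$ is nondecreasing, while $C$ and $\alpha/r$ are nonincreasing, it follows that

$$
\alpha Cr/4\le\lambda\le\alpha r/2 . \tag{28}
$$

Together with $\lambda<w$ this gives $\lambda^2<\alpha S$. Therefore

$$
r\rho'=C(\lambda^2-\alpha S)-2(1-C)\rho<0 .
$$

The third relation gives $[(u+w)^2]'\le-4\alpha S'$. Integrating from $r$ to infinity and using $u<w$, we find $S^2>\alpha r^2(1-S)$. In particular, $S>3/8$ wherever $\alpha r^2\ge1/4$.

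Differentiating the second relation once more, and using Eq. (28) and $C\ge1-S$, we have

$$
r\,{\cal L}(\psi-\lambda)=\alpha(1-S-\mu C)-Su\lambda-\frac{C(2+C)\lambda}{r}
<\alpha(1-S)\Big[1-\mu-\frac{(1+S)(2+C)}4\Big].
$$

The product $(1+S)(2+C)$ is always at least 3. It is at least 4 when $(1+S)^3\ge4(1-S)$, which holds for $S\ge3/8$. At each point either $\mu\ge1/4$ or $S>3/8$, so ${\cal L}(\psi-\lambda)<0$ everywhere. The function $\psi-\lambda$ vanishes at both ends, and at a nonpositive interior minimum we would have ${\cal L}(\psi-\lambda)\ge0$. Hence $\psi>\lambda$, which completes the proof.

It remains to state the range of validity. The Hall angles of Refs. [4,9] are of the next order in $\Delta/E_F$ and add to ours. In the dirty limit Eq. (26) exceeds them when $E_F\tau|\sin2\delta|\gg1$. In the weak impurity limit Eq. (21) does so, up to logarithms, when $|\delta|\gg\Delta/E_F$ and $(\Delta\tau)^2\ll E_F/|\delta|\Delta$.

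Our order of limits excludes the range $1/\tau\lesssim\omega_0$, to which the perturbative friction of Ref. [2] refers. It also excludes other effects of discrete levels [6,16]. Equations (13)-(22) assume a profile that is linear on the scale $\xi$. The low temperature shrinkage of a clean core [17] would require returning to Eqs. (11) and (12). We have not evaluated the integral in Eq. (26) for the self-consistent profile.

In conclusion, we have expressed the zero temperature friction and transverse force through Fermi level quantities, for any impurity strength and mean free path. The friction is sensitive to the phase shift in the weak impurity limit, and loses that sensitivity when it saturates. The transverse force is of the same order in $\Delta/E_F$ as the friction. Its sign follows the sign of the impurity potential, so repulsive impurities can reverse the flux flow Hall effect of an ordinary $s$-wave superconductor.
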